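\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof for the diameter of associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Lionel Pournin's theorem that the $d$-dimensional associahedron has diameter $2d-4$ for every $d$ greater than $9$. Each flip between triangulations of a convex polygon is charged to one vertex, and the charges are bounded by examining six consecutively numbered vertices. The argument is self-contained, treats all dimensions at once, and needs no computer verification.
\end{abstract}

\section{Introduction}

Associahedra arose in the work of Dov Tamari on bracketings \cite{Tam51} and in that of James Stasheff on homotopy associativity \cite{Sta63}. They were later realized as convex polytopes by Mark Haiman and by Carl Lee \cite{Lee89}. Their edges can be read as flips between triangulations of a polygon or as rotations between binary trees, so their diameter is the number of such operations needed in the worst case. Its value is the following.

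\begin{theorem}\label{thm.main}
For every $d$ greater than $9$, the diameter of the $d$-dimensional associahedron is $2d-4$.
\end{theorem}

Daniel Sleator, Robert Tarjan, and William Thurston proved the upper bound, which is easy, and conjectured the theorem \cite{STT88}. They obtained the lower bound for large $d$ by estimating volumes in hyperbolic space. A proof for large $d$ based on network flows was outlined by Claire Mathieu and William Thurston \cite{MT92}, and Patrick Dehornoy reached $2d-O(\sqrt d)$ combinatorially \cite{Deh10}.

The first proof of the whole statement is due to Lionel Pournin \cite{Pou14}. It compares three families of pairs of triangulations by deleting vertices and rearranging shortest paths, and leads to a recursive inequality with four branches and ten initial values. A second proof follows from the work of Peter Doyle, Matthew Ellison, and Zili Wang \cite{DEW23} on the number of tetrahedra needed to fill a triangulated sphere. They exhibit a weight function on triples of vertices. The crucial step, an inequality that these weights must satisfy on every quadruple of vertices, is verified by a computer program.

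The proof given here is a direct count of the flips along an arbitrary path. It uses no property of shortest paths, no induction on the size of the polygon, and no weight function. Three of its ingredients come from earlier work. The extremal triangulations are the two halves of the sphere called $T_v$ in \cite{DEW23}, cut along a Hamiltonian cycle. The idea of following the third vertex of a triangle along a path is taken from \cite{Pou14}. The labelings of Section~\ref{sec.flips}, and the indexing of triangles by their middle vertex, are standard in the study of Cambrian lattices and their polytopes \cite{HL07,LP18,Rea06}. The contribution of this article is the way the flips are counted, by means of Corollary~\ref{cor.traces} and the argument of Section~\ref{sec.lower}.

Some terminology is needed. An \emph{edge} on a convex polygon is a pair of its vertices, and it is \emph{interior} if these vertices are not neighbors on the boundary. Two edges \emph{cross} if their four vertices are distinct and alternate around the boundary. A \emph{triangulation} is a maximal set of edges no two of which cross. If the polygon has $n$ vertices, a triangulation has $n-3$ interior edges. Its \emph{triangles} are the triples of vertices whose three edges it contains, and they tile the polygon.

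The two triangles that share an interior edge form a quadrilateral. A \emph{flip} replaces this edge by the other diagonal of the quadrilateral. A \emph{path} is a sequence of triangulations, each obtained from the previous one by a flip, and its \emph{length} is the number of flips. The \emph{flip distance} $\delta(U,V)$ is the least length of a path from $U$ to $V$. The graph of the $d$-dimensional associahedron has the triangulations of a polygon with $n=d+3$ vertices as its vertices and the flips as its edges \cite{Lee89}. Theorem~\ref{thm.main} therefore says that the largest flip distance is $2n-10$ when $n>12$.

Section~\ref{sec.flips} contains the upper bound and the rule by which flips are charged to vertices. Two triangulations $U_n$ and $V_n$ are built in Section~\ref{sec.pair}, and their distance is bounded below in Section~\ref{sec.lower}. Theorem~\ref{thm.main} is deduced in Section~\ref{sec.diameter}, and Section~\ref{sec.discussion} collects a few remarks.

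\section{Results on paths of flips}\label{sec.flips}

The upper bound and its proof are those of \cite{STT88}. They are included for completeness.

\begin{lemma}\label{lem.upper}
If $U$ and $V$ are triangulations of a convex polygon with $n>12$ vertices, then $\delta(U,V)\leq 2n-10$.
\end{lemma}

\begin{proof}
The interior edges of $U$ and those of $V$ have $4(n-3)>3n$ endpoints in total, counted with multiplicity. Hence some vertex $v$ lies on $i$ interior edges of $U$ and on $j$ interior edges of $V$, where $i+j\geq4$. Let $F$ be the triangulation whose interior edges all contain $v$. In any other triangulation, the triangles at $v$ do not cover the polygon, so one of them has an interior edge opposite $v$. Flipping that edge adds an interior edge at $v$. Thus $F$ is reached from $U$ in $n-3-i$ flips and from $V$ in $n-3-j$ flips, and these numbers sum to at most $2n-10$.
\end{proof}

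Now label the vertices of a convex polygon by consecutive integers, and identify each vertex with its label. The labeling is called \emph{monotone} if the labels increase along both boundary paths from the smallest vertex to the largest. These two paths are the \emph{sides} of the polygon. In the rest of the section, the polygon is labeled monotonically by $0,\dots,m$. The \emph{middle vertex} of a triangle is the one that is neither its smallest nor its largest.

\begin{lemma}\label{lem.middle}
If $0<k<m$, then every triangulation has exactly one triangle with middle vertex $k$.
\end{lemma}

\begin{proof}
Walk around the boundary from $k$, starting toward its smaller neighbor. By monotonicity, all the vertices less than $k$ are met first, and then all the vertices greater than $k$. List in this order the vertices joined to $k$ in the triangulation. The list begins below $k$ and ends above $k$, so it passes from below to above exactly once. The triangles at $k$ are formed by $k$ and two consecutive entries of the list, and the result follows.
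\end{proof}

The largest vertex of this triangle will be called the \emph{top} of $k$ in the triangulation. A flip has a very simple effect on tops.

\begin{lemma}\label{lem.flip}
Let $p<q<r<s$ be the vertices of the quadrilateral in which a flip is performed. This flip changes the top of $q$ from $r$ to $s$ or from $s$ to $r$, and it changes no other top. Moreover, the top of $r$ is $s$ both before and after the flip.
\end{lemma}

\begin{proof}
The flip removes two of the four triangles
\[
\{p,q,r\},\quad\{p,q,s\},\quad\{p,r,s\},\quad\{q,r,s\}
\]
and introduces the other two. The first two have middle vertex $q$ and the last two have middle vertex $r$. By Lemma~\ref{lem.middle}, the flip must exchange the first with the second and the third with the fourth. All other triangles are unaffected.
\end{proof}

\begin{definition}
Consider a path and a vertex $k$ with $0<k<m$. The \emph{trace} $W_k$ is the sequence of the tops of $k$ along the path, where consecutive equal terms are merged into one. Its \emph{length} $\ell_k$ is its number of terms minus one.
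\end{definition}

The lower bound will use only the following two properties of paths.

\begin{corollary}\label{cor.traces}
The traces of any path satisfy the following.
\begin{enumerate}
\item[(i)] The length of the path is $\ell_1+\dots+\ell_{m-1}$.
\item[(ii)] If $x<y$ are consecutive terms of some trace, in either order, then $y$ is a term of $W_x$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.flip}, each flip changes exactly one top, which gives (i). In the situation of (ii), some flip changes a top from $x$ to $y$ or from $y$ to $x$. For this flip, $r=x$ and $s=y$ in Lemma~\ref{lem.flip}, so the top of $x$ is $y$ at that moment.
\end{proof}

\section{A pair of triangulations}\label{sec.pair}

Let $n\geq7$ and $m=n-1$. Split the integers into \emph{blocks} $B_j=\{5j+1,\dots,5j+5\}$. Let $\pi_n$ be a convex polygon labeled monotonically by $0,\dots,m$ in which a vertex other than $0$ and $m$ lies on the left side if its block has even index, and on the right side otherwise. The triangulations provided by the next proposition are shown in Fig.~\ref{fig.pair}.

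\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \v [count=\i from 0] in {0,1,2,3,4,5,11,12,13,14,15,17,16,10,9,8,7,6}{
  \coordinate (v\v) at ({270-20*\i}:2.1);
  \node at ({270-20*\i}:2.4) {\scriptsize $\v$};}
\fill[gray!20] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v11)--(v10)--(v9)--(v8)--(v7)--(v6)--cycle;
\draw[thick] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v11)--(v12)--(v13)--(v14)--(v15)--(v17)--(v16)--(v10)--(v9)--(v8)--(v7)--(v6)--cycle;
\draw (v6)--(v1)--(v7)--(v2)--(v8)--(v3)--(v9)--(v4)--(v10)--(v5);
\draw (v10)--(v11)--(v16) (v11)--(v17)--(v12) (v13)--(v17)--(v14);
\end{tikzpicture}
\qquad
\begin{tikzpicture}
\foreach \v [count=\i from 0] in {0,1,2,3,4,5,11,12,13,14,15,17,16,10,9,8,7,6}{
  \coordinate (v\v) at ({270-20*\i}:2.1);
  \node at ({270-20*\i}:2.4) {\scriptsize $\v$};}
\fill[gray!20] (v5)--(v11)--(v12)--(v13)--(v14)--(v15)--(v16)--(v10)--(v9)--(v8)--(v7)--(v6)--cycle;
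\draw[thick] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v11)--(v12)--(v13)--(v14)--(v15)--(v17)--(v16)--(v10)--(v9)--(v8)--(v7)--(v6)--cycle;
\draw (v11)--(v6)--(v12)--(v7)--(v13)--(v8)--(v14)--(v9)--(v15)--(v10);
\draw (v2)--(v0)--(v3) (v4)--(v0)--(v5)--(v6) (v15)--(v16);
\end{tikzpicture}
\caption{Triangulations $U_{18}$ (left) and $V_{18}$ (right). The dodecagons $D_0$ and $D_1$ from the proof of Proposition~\ref{prop.pair} are shaded.}\label{fig.pair}
\end{figure}

\begin{proposition}\label{prop.pair}
There are triangulations $U_n$ and $V_n$ of $\pi_n$ such that, whenever $0<k<m$, the top of $k$ is $k+1$ in one of them and $\min(k+5,m)$ in the other.
\end{proposition}

\begin{proof}
First consider a larger polygon $\Pi$, labeled monotonically by $-10,\dots,m+10$, with the same rule for the sides. For each block $B_j$ that meets $\{-4,\dots,m-1\}$, the vertices $5j,\dots,5j+11$ span a dodecagon $D_j$. They appear around its boundary in the order
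\[
5j,\ 5j+1,\ \dots,\ 5j+5,\ 5j+11,\ 5j+10,\ \dots,\ 5j+6.
\]
The zigzag $5j+6,\ 5j+1,\ 5j+7,\ 5j+2,\ \dots,\ 5j+10,\ 5j+5$ cuts $D_j$ into the ten triangles
\[
\{k-1,k,k+5\}\ \text{ for }k\in B_j
\qquad\text{and}\qquad
\{k-5,k,k+1\}\ \text{ for }k\in B_{j+1}.
\]
Vertices $5j+10$ and $5j+11$ lie on opposite sides of $\Pi$, so the edge between them separates $D_j$ from every $D_i$ with $i\geq j+2$. Hence the triangles of the dodecagons of even index form a family without crossing edges, and so do those of the dodecagons of odd index. If $0<k<m$ and $k\in B_j$, then $\{k-1,k,k+5\}$ comes from $D_j$ and $\{k-5,k,k+1\}$ from $D_{j-1}$. Each family therefore contains one of these two triangles.

Now replace every vertex less than $0$ by $0$, and every vertex greater than $m$ by $m$. This contracts two boundary arcs of $\Pi$ and turns $\Pi$ into $\pi_n$. It creates no crossing, because four distinct vertices of $\pi_n$ have the same cyclic order as any choice of their preimages. For $0<k<m$, the two triangles above become
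\[
\{k-1,k,\min(k+5,m)\}\qquad\text{and}\qquad\{\max(k-5,0),k,k+1\},
\]
both with middle vertex $k$. Take for $U_n$ and $V_n$ triangulations of $\pi_n$ that contain the edges coming from the even family and from the odd family, respectively.
\end{proof}

\section{A lower bound on $\delta(U_n,V_n)$}\label{sec.lower}

It will be shown that the traces of a path between $U_n$ and $V_n$ have length at least $2$ on average, apart from the last five. The reason is that a trace $W_k$ of length $1$ forces extra terms into the traces that follow it, by Corollary~\ref{cor.traces}(ii), and the shortfall is made up no later than at $W_{k+5}$.

\begin{theorem}\label{thm.lower}
For every $n\geq7$, $\delta(U_n,V_n)\geq2n-10$.
\end{theorem}

\begin{proof}
Consider any path from $U_n$ to $V_n$. Reversing a trace does not affect Corollary~\ref{cor.traces}. By Proposition~\ref{prop.pair}, it can thus be assumed that each $W_k$ begins with $k+1$ and ends with $\min(k+5,m)$. For $1\leq k\leq m-2$ these two terms differ, so $\ell_k\geq1$. Define the \emph{excess} of such a vertex $k$ as
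\[
e_k=\begin{cases}
\ell_k-2&\text{if }k+5<m,\\
\ell_k-1&\text{otherwise.}
\end{cases}
\]
A negative excess can only arise from the trace $W_k=(k+1,k+5)$ with $k+5<m$. Hence, by Corollary~\ref{cor.traces}(ii),
\begin{equation}\label{eq.short}
\text{if $e_k<0$, then $e_k=-1$, $k+5<m$, and $k+5$ is a term of $W_{k+1}$.}
\end{equation}

The first line in the definition of the excess applies to $m-6$ vertices and the second to four. Since $2(m-6)+4=2n-10$, Corollary~\ref{cor.traces}(i) shows that the path has length at least $2n-10+e_1+\dots+e_{m-2}$. It remains to prove that the sum of the excesses is not negative.

Suppose that it is, and let $k$ be the largest vertex such that $e_k+\dots+e_{m-2}<0$. All shorter tails of this sum are non-negative, so
\begin{equation}\label{eq.partial}
e_k+\dots+e_j<0\qquad\text{whenever }k\leq j\leq m-2.
\end{equation}
In particular $e_k<0$. Put $a=k+5$. By (\ref{eq.short}), $e_k=-1$, $a<m$, and $a$ is a term of $W_{a-4}$.

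The next three traces are now forced: for $i=a-4$, $a-3$, and $a-2$,
\begin{equation}\label{eq.forced}
i+5<m,\qquad W_i=(i+1,a,i+5),\qquad e_i=0.
\end{equation}
To see this, treat these values of $i$ in increasing order. Vertex $a$ is a term of $W_i$. This is already known for $i=a-4$, and for the other two values it follows from Corollary~\ref{cor.traces}(ii) applied to $W_{i-1}=(i,a,i+4)$. As $i+1<a<\min(i+5,m)$, one has $\ell_i\geq2$. On the other hand, (\ref{eq.partial}) with $j=i$ reads $-1+e_i<0$, so $e_i\leq0$. These two inequalities are compatible only if $i+5<m$ and $\ell_i=2$, which proves (\ref{eq.forced}).

By (\ref{eq.forced}), $a+3<m$, and the traces $W_{a-3}$ and $W_{a-2}$ end with $a,a+2$ and with $a,a+3$ respectively. Corollary~\ref{cor.traces}(ii) then places $a+2$ and $a+3$ in $W_a$. This trace begins with $a+1$ and ends with $\min(a+5,m)\geq a+4$, so it has at least four terms and $e_a\geq1$. However, (\ref{eq.partial}) with $j=a$ gives
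\begin{equation}\label{eq.last}
e_{a-1}+e_a\leq0.
\end{equation}
Hence $e_{a-1}<0$. By (\ref{eq.short}), $e_{a-1}=-1$, $a+4<m$, and $a+4$ is also a term of $W_a$. This trace now contains all five of $a+1,\dots,a+5$, so $e_a\geq2$, which contradicts (\ref{eq.last}).
\end{proof}

\section{The diameter of associahedra}\label{sec.diameter}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $d>9$ and $n=d+3$, so that $n>12$. By Lemma~\ref{lem.upper}, no two triangulations of $\pi_n$ have flip distance greater than $2n-10$. By Theorem~\ref{thm.lower}, $U_n$ and $V_n$ attain this value. The diameter of the $d$-dimensional associahedron is therefore $2n-10=2d-4$.
\end{proof}

\section{Discussion}\label{sec.discussion}

\subsection{Small dimensions}

Theorem~\ref{thm.lower} bounds the diameter below by $2d-4$ for every $d\geq4$. The condition $d>9$ is needed only for the upper bound, and it cannot be relaxed to $d\geq 9$. Indeed, according to the computations reported in \cite{STT88}, the diameter is $2d-3$ when $d$ is $4$, $5$, $6$, $7$, or $9$, and it is $2d-4$ when $d=8$.

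\subsection{Relation to the earlier proofs}

If the vertices $0,\dots,k-1$ are merged into one, the merged vertex forms a boundary edge with $k$, and the top of $k$ is the link of that edge in the sense of \cite{Pou14}. Thus $\ell_k$ counts the flips that disappear when $k$ is merged in its turn. In \cite{Pou14}, the vertex to be deleted is chosen according to the behavior of shortest paths, which is what makes the recursion branch. Here the order is fixed in advance, no deletion has to be carried out along the path, and Corollary~\ref{cor.traces}(ii) transfers information from one vertex to later ones.

The result of \cite{DEW23} is stronger than Theorem~\ref{thm.main}, since it bounds the size of every filling of a sphere by tetrahedra, whether or not the filling comes from a path of flips. That statement is not reproved here. Lemma~\ref{lem.middle} applies to each intermediate triangulation of a path, and this additional structure is what allows the verification on quadruples to be replaced by the count of Section~\ref{sec.lower}.

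\end{document}
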